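\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OK}{\cO_K}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Lifting the Frobenius kernel]{Lifting the Frobenius kernel of a
Barsotti-Tate group with non-zero Hasse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

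\begin{abstract}
Let $G$ be a truncated Barsotti-Tate group of level $1$, dimension $d$ and
Hodge height $w$ over a complete discrete valuation ring of mixed
characteristic $(0,p)$. We prove that if $w<1$, every subgroup of rank $p^d$
obtained by refining the Abbes-Saito filtration lifts the Frobenius kernel
modulo $p^{1-w}$. The bound is optimal: for $w=1$ there may be no lift over
any extension of the base. We count these subgroups, which tells exactly when
the lift is canonical. In level $n$, the lower ramification filtration gives
lifts of the kernel of $F^n$ under the optimal bound $w<p^{1-n}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $p$ be any prime, $\OK$ a complete discrete valuation ring of mixed
characteristic $(0,p)$ with fraction field $K$ and perfect residue field $k$,
and $s$ the closed point of $S=\Spec(\OK)$. Let $G$ be a truncated
Barsotti-Tate group of level $1$ over $S$, of height $h$ and dimension $d$,
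with $0<d<h$. A problem going back to Lubin \cite{Lu} and Katz \cite{Kz} is to
lift the Frobenius kernel of $G_s$ to a finite flat subgroup of $G$.

The general answers are phrased in terms of the Hodge height $w\in[0,1]$.
Following the work of Abbes-Mokrane \cite{AM} and Andreatta-Gasbarri \cite{AG}
on abelian schemes, Tian (\cite{Ti} Theorem 1.4) proved that for $p\geq3$ and
$w<1/p$, one step of the Abbes-Saito filtration of $G$ has rank $p^d$ and is
such a lift. After further work of Fargues \cite{Fa2} and Rabinoff \cite{Ra},
Hattori \cite{Ha1,Ha2} reached the same conclusion for all $p$ and
$w<p/(p+1)$. For an elliptic curve with $w\geq p/(p+1)$, the filtration has no
step of rank $p$. We show that the filtration nevertheless solves the lifting
problem on the whole range $w<1$: it suffices to refine it, in any way. At
$w=1$ the problem itself may have no solution.

\subsection{}
Let $v$ be the valuation of $\Kb$ with $v(p)=1$, and put $d^*=h-d$. The
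\emph{Hodge height} $w$ is the valuation, truncated at $1$, of the determinant
of Frobenius on the Lie algebra of $G^\vee\otimes\OK/p$. By a \emph{subgroup}
of $G$ we mean a subgroup of $G(\Kb)$, identified with its schematic closure
over a large enough finite extension of $\OK$. If $H$ is finite flat and
$\omega_H\simeq\bigoplus\OK/(x_i)$, its \emph{degree} is $\deg H=\sum v(x_i)$.
We put
\[
\delta(G)=\min\{\deg(G/H)\ ;\ H\subset G\text{ of rank }p^d\}.
\]

\subsection{}
Let $(G^j)_{j\geq0}$ be the Abbes-Saito, or upper, filtration \cite{AS,AM}. We
index it by means of $v$, so our $G^j$ is the $G^{ej}$ of \cite{Ti}, where $e$
is the absolute ramification index. Let $G_-$ be its largest step of rank
$\leq p^d$, and $G_+$ its smallest step of rank $\geq p^d$. Both are defined
over $S$.

For a point $z$, let $v(z)$ be the minimum of $v(\phi(z))$ for $\phi$ in the
augmentation ideal. The subgroups $\{z;\,v(z)\geq i\}$ form the lower
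filtration. A subgroup is \emph{adapted} to a filtration if every step either
contains it or is contained in it. Adapted subgroups exist in every rank.

\begin{thm}\label{main}
If $w<1$, then $\delta(G)\leq w$. Assume that $w<1$, or merely that
$\delta=\delta(G)<1$.

\emph{(i)} For a subgroup $H$ of rank $p^d$, the following are equivalent:
\emph{(a)} $G_-\subset H\subset G_+$; \emph{(b)} $H$ is adapted to the lower
filtration; \emph{(c)} $\deg(G/H)=\delta$. Such an $H$, which we call
\emph{distinguished}, satisfies
\begin{equation}\label{sandwich}
G^{\frac{p\delta}{p-1}+}\subset H\subset G^{\frac{p-\delta}{p-1}}.
\end{equation}

\emph{(ii)} Every distinguished subgroup is defined over a tamely ramified
extension of $K$, and coincides modulo $p^{1-\delta}$ with the Frobenius
kernel.

The bound $w<1$ is optimal. For all $p$ and all $d,d^*\geq2$, there is a $G$
of Hodge height $1$ such that no subgroup of $G$ specializes to the Frobenius
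kernel of $G_s$.
\end{thm}

\subsection{}
If $\delta<p/(p+1)$, then \eqref{sandwich} gives $H=G^{j+}$ for
$\frac{p\delta}{p-1}\leq j<\frac{p-\delta}{p-1}$. Taking $j=1/(p-1)$ recovers
Tian's theorem, for all $p$ and $w\leq1/p$. If $d=1$ or $d^*=1$, the
hypothesis $\delta<1$ always holds \eqref{duality}.

Hattori constructs his subgroup by successive approximation in the
Breuil-Kisin module of $G$. We pass instead to the $d^*$-th exterior power of
this module, which behaves like the module of a one-parameter formal group.
Its short Frobenius-invariant vectors are the zeros of one additive series
\[
f(X)=tX-\sum_{m\geq1}a_mX^{p^m},\qquad v(t)=1,\quad \min(1,v(a_1))=w,
\]
whose coefficients are explicit polynomials in the entries of a Frobenius
matrix \eqref{wedge}. The key point is that these vectors automatically
satisfy the Pl\"ucker relations. Lubin's Newton polygon method then applies in
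every dimension, and it also decides when the lift is canonical.

\begin{thm}\label{count}
We have $\delta(G)<1$ if and only if $v(a_m)<1$ for some $m$. In that case
\[
\frac{1-\delta(G)}{p-1}=\max_{m\geq1}\frac{1-v(a_m)}{p^m-1}.
\]
If $r$ is the largest $m$ attaining this maximum, there are exactly
$1+p+\dots+p^{r-1}$ distinguished subgroups $H$, and $[H:G_-]\leq p$ or
$[G_+:H]\leq p$. In particular, for $w<1$, the Abbes-Saito filtration has a
step of rank $p^d$ if and only if
\[
v(a_m)>1-(1-w)\frac{p^m-1}{p-1}\qquad\text{for all }m\geq2.
\]
\end{thm}

The last condition is automatic for $w<p/(p+1)$, and then $\delta(G)=w$. For
principally polarized abelian schemes only $m=2$ matters \eqref{abelian}.

\subsection{}
In level $n$, Hattori \cite{Ha1,Ha2} lifts the kernel of $F^n$ for
$w<p^{1-n}\cdot\frac{p}{p+1}$. His lift is a lower ramification subgroup for
$w<p^{1-n}\cdot\frac{p-1}{p}$ \cite{Ra,Ha3}. We remove both factors. For
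$n\geq2$ we treat only the lower filtration.

\begin{thm}\label{higher}
Let $G$ be a truncated Barsotti-Tate group of level $n\geq2$ and dimension $d$
over $S$, such that $G[p]$ has Hodge height $w<p^{1-n}$. Then every subgroup
of rank $p^{nd}$ adapted to the lower filtration coincides with $\Ker(F^n)$
modulo $p^{1-p^{n-1}w}$. For all $p$ and $n$, there is a $G$ with $w=p^{1-n}$
for which no such subgroup specializes to $\Ker(F^n)$.
\end{thm}

\subsection{}
Sections 2 and 3 recall what we need on group schemes and Breuil-Kisin
modules. Section 4 contains the one-variable analysis, and section 5 the
Pl\"ucker relations. We prove Theorems \ref{main}(i) and \ref{count} in
section 6, the rest of Theorem \ref{main} in section 7, and Theorem
\ref{higher} in section 8.

\subsection{Notation}
We write $p^c$ for an element of $\Kb$ of valuation $c$, and $H^\vee$ for the
Cartier dual of $H$. For a matrix $A$, we denote by $A^{(p)}$ the matrix of
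$p$-th powers of its entries. Degrees, Hodge heights and both filtrations are
unchanged by finite extensions of $K$ (\cite{Ti} Lemma 2.6 for the upper
one). We enlarge $K$ freely, except when fields of definition are at issue.

\section{Ramification and degrees of finite flat group schemes}

\subsection{}\label{degree}
We use the following properties of the degree (\cite{Fa1} \S3). A subgroup
$H\subset G$ gives an exact sequence
$0\to\omega_{G/H}\to\omega_G\to\omega_H\to0$, so the degree is additive. If
$H$ has rank $p^m$, then $\deg H+\deg H^\vee=m$. The groups of degree $0$ are
the \'etale ones. Our $G$ has $\omega_G\simeq(\OK/p)^d$, hence degree $d$.

By \cite{TO}, a group $J$ of rank $p$ is $\Spec(\OK[X]/(X^p-aX))$ with
$v(a)=\deg J$. Hence its non-zero points have $v(z)=\deg J/(p-1)$. Moreover
$J^j=J$ if and only if $j\leq p\deg J/(p-1)$, this being the range in which
$\{v(X^p-aX)\geq j\}$ is connected.

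\subsection{}\label{characters}
Let $V=\Hom(G(\Kb),\F_p)$. For $x\in V$ non-zero put
$\mu(x)=\deg(G/\Ker x)$, and put $\mu(0)=-\infty$. The upper filtration is
compatible with quotients (\cite{AM} \S2.3; \cite{Ti} Proposition 2.8).
Therefore
\begin{equation}\label{kills}
x(G^j)=0\iff j>p\mu(x)/(p-1).
\end{equation}
So $H$ is adapted to the upper filtration if and only if its annihilator
$W=H^\perp\subset V$ satisfies
\begin{equation}\label{adapted}
\mu(x)\leq\mu(y)\qquad\text{for all }x\in W,\ y\in V\setminus W.
\end{equation}
For $H$ of rank $p^d$, this is condition (a) of Theorem \ref{main}.

\subsection{}\label{duality}
A non-zero point $z$ of $G$ defines a character of $G^\vee$, for which
$\mu(z)=\deg\langle z\rangle^\vee=1-(p-1)v(z)$. Hence $H$ is adapted to the
lower filtration of $G$ if and only if $(G/H)^\vee$ is adapted to the upper
filtration of $G^\vee$. This is a form of the duality of Tian (\cite{Ti}
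Theorem 1.6) and Fargues (\cite{Fa2} Proposition 6).

If $H$ has rank $p^d$, the quotient of $G^\vee$ by $(G/H)^\vee$ is $H^\vee$,
and $\deg H^\vee=d-\deg H=\deg(G/H)$. Thus $\delta(G^\vee)=\delta(G)$. If
$d=1$, a connected subgroup of rank $p$ has positive degree, so $\delta(G)<1$.
By duality the same holds if $d^*=1$.

\section{Review of Breuil-Kisin modules following \cite{Ha1,Ha2}}

\subsection{}\label{BK}
Let $E(u)\in W(k)[u]$ be the Eisenstein polynomial of a uniformizer of $K$.
Put $t=u^e$, and normalize the valuation $v$ of $k[[u]]$ by $v(t)=1$. By
Breuil and Kisin \cite{Kis} for $p>2$, and by Kim \cite{Kim} for $p=2$ (also
Lau and Liu), there is an exact anti-equivalence $H\mapsto\fM(H)$ between
finite flat group schemes over $S$ killed by $p$ and finite free
$k[[u]]$-modules with a Frobenius semi-linear map $\varphi$ whose
linearization has cokernel killed by $t$. Likewise Barsotti-Tate groups $\cG$
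correspond to finite free $W(k)[[u]]$-modules with cokernel killed by $E(u)$,
and $\fM(\cG[p])=\fM(\cG)/p$.

The ring $k[[u]]$ embeds in Fontaine's valuation ring $R$, whose fraction
field $L$ is complete and algebraically closed, and
$H(\Kb)=\Hom_\varphi(\fM(H),R)$ functorially. We need two further facts
(\cite{Ha1} \S2.3 for $p>2$; \cite{Ha2} \S2 and its closing remark for $p=2$).

(1) We have $\deg H=v(\det\varphi_{\fM(H)})$.

(2) The module $\fM(G)$ has a basis $e_1,\dots,e_h$ in which $\varphi$ has
matrix
\[
\begin{pmatrix}1_{d^*}&0\\0&t1_d\end{pmatrix}P,\qquad
P=\begin{pmatrix}P_1&P_2\\P_3&P_4\end{pmatrix}\in\mathrm{GL}_h(k[[u]]).
\]
For such a basis, $P_1\bmod t$ is a matrix of Frobenius on
$\Lie(G^\vee\otimes\OK/p)$, via $k[[u]]/t\simeq\OK/p$. In particular
$w=\min(1,v(\det P_1))$.

\subsection{}\label{dictionary}
Enlarge $K$ so that $G(\Kb)=G(K)$, and put $M=\fM(G)\otimes R$. Then $V$ is
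the space of $\varphi$-invariants of $M\otimes L$, and
$M\otimes L=V_L:=V\otimes_{\F_p}L$. For an element $y$ of an exterior power of
$V_L$, let $v(y)$ be the least valuation of its coordinates in a basis of the
same exterior power of $M$.

Let $H$ be a subgroup, $W=H^\perp$, and $\xi_W$ a generator of the top
exterior power of $W$. By exactness, $\fM(G/H)\otimes R$ is the direct summand
$M_W=M\cap W_L$ of $M$. If $\alpha\xi_W$ generates $\det M_W$, then $\varphi$
multiplies it by $\alpha^{p-1}$. So (1) gives
\begin{equation}\label{degW}
\deg(G/H)=-(p-1)v(\xi_W).
\end{equation}
In particular $\mu(x)=-(p-1)v(x)$ for $x\in V$.

\section{Preliminaries on $\varphi$-lattices}

\subsection{}
A \emph{$\varphi$-lattice} is a pair $(\Lambda,D)$, where $\Lambda$ is a
finite-dimensional $\F_p$-vector space and $D\subset\Lambda_L$ is a free
$R$-lattice stable under $\varphi=1\otimes\mathrm{Frob}$. As $R$ is perfect,
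$\varphi(D)$ is also a lattice. So $D$ has a basis $\eps_0,\dots,\eps_N$ with
\begin{equation}\label{smith}
\varphi(D)=\bigoplus t^{\sigma_i}R\eps_i,\qquad
0\leq\sigma_0\leq\dots\leq\sigma_N.
\end{equation}
We call the $\sigma_i$ the \emph{exponents}. Define $v(y)$ by coordinates as
above, and put $\mu(x)=-(p-1)v(x)$ for $x\in\Lambda$.

A form $\theta\in\Lambda^*=\Hom(\Lambda,\F_p)$ extends $L$-linearly, and
$\theta(\varphi y)=\theta(y)^p$. Since $\varphi(D)\subset D$, this forces
$\theta(D)\subset R$. We put
\[
\nu(\theta)=(p-1)\min_iv(\theta(\eps_i)),\qquad
\lambda(\theta)=(p-1)v(\theta(\eps_0)).
\]

\begin{lemma}\label{sub}
Suppose that at most $m$ exponents of $(\Lambda,D)$ are $<1$. Then the same
holds for $(\Lambda',D')$, where $\Lambda'\subset\Lambda$ is any subspace and
$D'=D\cap\Lambda'_L$.
\end{lemma}

\begin{proof}
The number of exponents $<1$ is the minimal number of generators of the image
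of $\varphi(D)$ in $D/tD$. As $D'$ is a direct summand of $D$, the analogous
module for $D'$ is a finitely generated submodule of this one. It needs at
most $m$ generators, because a finitely generated submodule of $R^m$ is free
of rank $\leq m$.
\end{proof}

\subsection{}\label{series}
We say that $(\Lambda,D)$ is \emph{of Lubin type} if $\sigma_i\geq1$ for all
$i\geq1$. The matrix of $\varphi$ in the basis $(\eps_i)$ is then
$\left(\begin{smallmatrix}a&b\\tc&tB\end{smallmatrix}\right)$, where $a$ is a
scalar, $b$ a row, $c$ a column and $B$ a square matrix, all over $R$. Put
\[
a_1=a,\qquad a_2=b\,c^{(p)},\qquad
a_m=b\,B^{(p)}\cdots B^{(p^{m-2})}c^{(p^{m-1})}\quad(m\geq3),
\]
and $f(X)=tX-\sum_{m\geq1}a_mX^{p^m}$.

\begin{prop}\label{lubin}
Let $(\Lambda,D)$ be of Lubin type. Let $\delta$ be the minimum of $\mu$ on
$\Lambda\setminus\{0\}$, and $\Lambda_{\min}$ the subspace
$\{x\in\Lambda;\ \mu(x)\leq\delta\}$.

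\emph{(i)} We have $\delta<1$ if and only if some $v(a_m)<1$. In that case
$\frac{1-\delta}{p-1}=\max_m\frac{1-v(a_m)}{p^m-1}$, and $\dim\Lambda_{\min}$
is the largest $m$ attaining the maximum.

\emph{(ii)} If $\lambda(\theta)<1$, there is $x\in\Lambda$ with $\theta(x)=1$
and $\mu(x)\leq\lambda(\theta)$.

\emph{(iii)} If $\delta<1$, then $\lambda(\theta)\geq\delta$ for all $\theta$,
with equality if and only if $\theta(\Lambda_{\min})\neq0$.

\emph{(iv)} We have $p\nu(\theta)\leq(p-1)\sigma_0+\lambda(\theta)$, with
equality if $\nu(\theta)<1$.
\end{prop}

\begin{proof}
(i) Let $\m$ be the maximal ideal of $R$, and choose $\tau$ with
$\tau^{p-1}=t$. For $X\in\m$, the equation $Y=cX^p+BY^{(p)}$ has a unique
solution $Y\in\m^N$, found by iteration:
\[
Y(X)=cX^p+Bc^{(p)}X^{p^2}+BB^{(p)}c^{(p^2)}X^{p^3}+\cdots.
\]
The vector $\gamma(X)=(X,Y(X))\in D$ has valuation $v(X)$ and satisfies
\begin{equation}\label{curve}
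t\gamma(X)-\varphi(\gamma(X))=f(X)\eps_0.
\end{equation}
A vector $x\in\Lambda_L$ lies in $\Lambda$ exactly when $y=\tau x$ satisfies
$\varphi y=ty$, and then $\mu(x)=1-(p-1)v(y)$. If moreover $v(y)>0$, the last
$N$ equations say that $y=\gamma(X)$, where $X$ is the first coordinate of
$y$. So $X\mapsto\gamma(X)/\tau$ is a bijection from the zeros of $f$ in $\m$
onto $\{x\in\Lambda;\ \mu(x)<1\}$, with $\mu(x)=1-(p-1)v(X)$. The zeros are
simple since $f'=t$. Statement (i) is now read off the first side of the Newton
polygon of $f$.

(ii) The series $g(X)=\theta(\gamma(X))/\tau$ has bounded coefficients and no
constant term. Its linear coefficient has valuation
$(\lambda(\theta)-1)/(p-1)$. Applying $\theta$ to \eqref{curve} gives
\begin{equation}\label{AS}
g-g^p=\theta(\eps_0)\tau^{-p}f.
\end{equation}
If $\lambda(\theta)<1$, the Newton polygon of $g-1$ provides $X$ with $g(X)=1$
and $(p-1)v(X)\geq1-\lambda(\theta)>0$. By \eqref{AS} we have $f(X)=0$, and
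$x=\gamma(X)/\tau$ is as required.

(iii) By (ii), $\lambda(\theta)\geq\delta$, and equality implies
$\theta(\Lambda_{\min})\neq0$. Suppose $\lambda(\theta)>\delta$. Put
$\rho=(1-\delta)/(p-1)$, and consider the Gauss valuation
$v_\rho(\sum c_iX^i)=\min(v(c_i)+i\rho)$. By (i), $v_\rho(f)=1+\rho$. So
\eqref{AS} yields
\[
v_\rho(g)+v_\rho(1-g^{p-1})=\frac{\lambda(\theta)-\delta}{p-1}>0.
\]
The second term on the left is $\leq0$, because $1-g^{p-1}$ has constant term
$1$. Hence $v_\rho(g)>0$. An element $x\in\Lambda_{\min}$ corresponds to an
$X$ with $v(X)\geq\rho$, so $\theta(x)=g(X)$ lies in $\F_p\cap\m=0$.

(iv) From $\theta(\varphi y)=\theta(y)^p$ and \eqref{smith} we get
\[
p\nu(\theta)=(p-1)\min_i\bigl(\sigma_i+v(\theta(\eps_i))\bigr).
\]
The index $0$ contributes $(p-1)\sigma_0+\lambda(\theta)$. Any other index
contributes at least $p-1+\nu(\theta)$, which exceeds $p\nu(\theta)$ when
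$\nu(\theta)<1$.
\end{proof}

\section{Subgroups of large degree in terms of an additive series}

\subsection{}\label{wedge}
With the notation of \ref{dictionary}, put $\Lambda=\bigwedge^{d^*}V$ and
$D=\bigwedge^{d^*}M$. Let $(e_I)$ be the usual basis of $D$, indexed by the
subsets of $\{1,\dots,h\}$ with $d^*$ elements. Put $I_0=\{1,\dots,d^*\}$ and
$\ell(I)=|I\setminus I_0|$. The matrix of $\varphi$ on $D$ is
\[
\Delta\cdot{\textstyle\bigwedge^{d^*}}P,\qquad
\Delta=\mathrm{diag}(t^{\ell(I)}).
\]
So $(\Lambda,D)$ is of Lubin type, with $\eps_0=e_{I_0}$ and $\sigma_0=0$. The
series $f$ of the introduction is the one attached to this matrix in
\ref{series}. Thus $a_1=\det P_1$. By Cramer's rule, with $P_1^\sharp$ the
adjugate of $P_1$,
\[
a_2\equiv\mathrm{Tr}\bigl(P_1^\sharp P_2\,(P_3P_1^\sharp)^{(p)}\bigr)\pmod t.
\]

\begin{prop}\label{plucker}
Every non-zero $x\in\Lambda$ with $\mu(x)<1$ is decomposable, that is, it
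generates $\bigwedge^{d^*}W$ for a subspace $W\subset V$ of dimension $d^*$.
\end{prop}

\begin{proof}
Let $\cQ\subset\F_p[(Y_I)_I]$ be the degree $2$ part of the homogeneous ideal
of the Grassmannian of $d^*$-planes in $h$-space. It contains the Pl\"ucker
relations, so it cuts out the Grassmannian. For $y=(y_I)$ with entries in $L$,
put $\beta(y)=\min_{q\in\cQ}v(q(y))$. Clearly $\beta(ty)=2+\beta(y)$ and
$\beta(y^{(p)})=p\beta(y)$. Since $\cQ\otimes R$ is stable under
$\mathrm{GL}_h(R)$, the function $\beta$ is invariant under
$\bigwedge^{d^*}P$.

We claim that $\beta(\Delta y)\geq2+\beta(y)$. Give $Y_I$ the weight
$\ell(I)$. The space $\cQ$ is stable under the diagonal torus, hence graded by
the weight. A quadratic form of weight $0$ or $1$ is $Y_{I_0}$ times a linear
form in the $Y_I$ with $\ell(I)\leq1$. On the chart $Y_{I_0}=1$ of the
Grassmannian, the $Y_I$ with $\ell(I)=1$ are independent affine coordinates.
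So no non-zero form of weight $0$ or $1$ lies in $\cQ$, which proves the
claim.

Now let $y$ be the coordinate vector of $\tau x$, where $\tau^{p-1}=t$. Then
$ty=\Delta(\bigwedge^{d^*}P)y^{(p)}$, whence
\[
2+\beta(y)\geq2+p\beta(y).
\]
But $\mu(x)<1$ means $v(y)>0$, so $\beta(y)>0$. Therefore $\beta(y)=\infty$.
Thus $x$ defines a point of the Grassmannian of $V$, and this point is
$\F_p$-rational.
\end{proof}

\begin{cor}\label{delta}
We have $\delta(G)<1$ if and only if the number $\delta$ attached to
$(\Lambda,D)$ in \ref{lubin} is $<1$. In that case $\delta(G)=\delta$, and
$H\mapsto\F_p\,\xi_{H^\perp}$ is a bijection from the subgroups of rank $p^d$
with $\deg(G/H)=\delta$ onto the lines of $\Lambda_{\min}$. If $w<1$, then
$\delta(G)\leq w$.
\end{cor}

\begin{proof}
Combine \eqref{degW} and \ref{plucker}. For the last assertion, use the term
$m=1$ in \ref{lubin}(i).
\end{proof}

\section{Proof of Theorems \ref{main}(i) and \ref{count}}

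In this section we assume $\delta=\delta(G)<1$, and keep the notation of
\ref{wedge}.

\begin{lemma}\label{neighbour}
Let $W\subset U\subset V$ have dimensions $d^*$ and $d^*+1$, with
$\xi_W\in\Lambda_{\min}$. Let $\mu_U$ be the maximum of $\mu$ on $U$. Then
$\mu_U\geq1-\delta/p$, and $U_0=\{x\in U;\ \mu(x)<\mu_U\}$ is the annihilator
of $\Lambda_{\min}\cap\bigwedge^{d^*}U$ for the perfect pairing
$U\times\bigwedge^{d^*}U\to\det U$.
\end{lemma}

\begin{proof}
Put $\Lambda'=\bigwedge^{d^*}U$ and
$D'=D\cap\Lambda'_L=\bigwedge^{d^*}M_U$. By \ref{sub}, $(\Lambda',D')$ is of
Lubin type. It contains $\xi_W$, so its minimum is again $\delta$, and
$\Lambda'_{\min}=\Lambda_{\min}\cap\Lambda'$. In this proof $\sigma_0$,
$\lambda$ and $\nu$ refer to $(\Lambda',D')$.

A generator of $\det M_W$ is a primitive vector of $D'$ which $\varphi$
multiplies by an element of valuation $\delta$. Hence $\sigma_0\leq\delta$,
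and
\[
\nu_0:=\frac{(p-1)\sigma_0+\delta}{p}\leq\delta<1.
\]
By \ref{lubin}(iii) and (iv), every $\theta\in\Lambda'^*$ satisfies
$\nu(\theta)\geq\nu_0$, with equality if and only if
$\theta(\Lambda'_{\min})\neq0$.

For $x\in U$, define $\theta_x\in\Lambda'^*$ by
$x\wedge\eta=\theta_x(\eta)\xi_U$. The pairing $M_U\times D'\to\det M_U$ is
perfect, so $\nu(\theta_x)=\mu(\xi_U)-\mu(x)$. Thus
$\mu(x)\leq\mu(\xi_U)-\nu_0$, with equality if and only if $x$ does not
annihilate $\Lambda'_{\min}$. This proves the assertion on $U_0$, and shows
that $\mu_U=\mu(\xi_U)-\nu_0$.

Finally, let $\kappa_0\leq\dots\leq\kappa_{d^*}$ be the exponents of
$(U,M_U)$. Their sum is $\mu(\xi_U)$, and the sum of all but the last is
$\sigma_0$. By \ref{sub} applied to $(V,M)$, we have $\kappa_{d^*}\geq1$.
Therefore $\mu_U\geq1+\sigma_0-\nu_0\geq1-\delta/p$.
\end{proof}

\subsection{\textit{Proof of Theorem \ref{main}(i)}}
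The inequality $\delta(G)\leq w$ was proved in \ref{delta}. Assume (c), and
let $W=H^\perp$. For $y\notin W$, apply \ref{neighbour} to $U=W+\F_py$. Since
$y\wedge\xi_W\neq0$, we have $\mu(y)=\mu_U$. This gives \eqref{adapted}, hence
(a). It also gives $\mu(y)\geq1-\delta/p$. On the other hand
$\mu(x)\leq\deg(G/H)=\delta$ for $x\in W$. By \eqref{kills}, these two bounds
are the inclusions \eqref{sandwich}.

Conversely, let $H'$ satisfy (a), and put $W'=H'^\perp$. Choose $H$ satisfying
(c), and put $W=H^\perp$. Both $W$ and $W'$ lie between $G_+^\perp$ and
$G_-^\perp$. They can be joined by a chain of $d^*$-dimensional subspaces in
this interval, each meeting the next in a hyperplane. By induction along the
chain, we may assume that $U=W+W'$ has dimension $d^*+1$.

If some $x\in U_0$ were not in $W'$, then \eqref{adapted} for $W'$ would give
$U=W'+\F_px\subset U_0$, which is absurd. So $U_0\subset W'$, that is, $U_0$
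annihilates $\xi_{W'}$. By \ref{neighbour}, $\xi_{W'}\in\Lambda_{\min}$, so
$H'$ satisfies (c).

The equivalence of (b) and (c) follows from that of (a) and (c) for $G^\vee$,
by \ref{duality}. \qed

\subsection{\textit{Proof of Theorem \ref{count}}}
The criterion for $\delta(G)<1$, the formula for $\delta(G)$ and the number of
distinguished subgroups follow from \ref{lubin}(i) and \ref{delta}. By
condition (a), this number is $1$ exactly when the filtration has a step of
rank $p^d$. The last inequality of the theorem says that $r=1$.

Suppose that both $[H:G_-]$ and $[G_+:H]$ are $\geq p^2$. Then two
distinguished subgroups have annihilators $W,W'$ with
$\dim(W\cap W')\leq d^*-2$. In a suitable basis of $V$, the vector
$\xi_W+\xi_{W'}$ is the sum of two basis vectors of $\Lambda$, with indices
$I,I'$ such that $|I'\setminus I|\geq2$. It is not decomposable, since a
decomposable vector with $I$-coordinate $1$ is determined by its coordinates
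at the $J$ with $|J\setminus I|=1$. As it lies in $\Lambda_{\min}$, this
contradicts \ref{plucker}. \qed

\begin{cor}\label{abelian}
Let $A$ be a principally polarized abelian scheme over $S$ such that $G=A[p]$
has Hodge height $w<1$. Then $G$ has one distinguished subgroup if
$(p+1)w<p+v(a_2)$, and $p+1$ of them otherwise. All are Lagrangian for the
Weil pairing.
\end{cor}

\begin{proof}
By \ref{duality}, taking orthogonals for the Weil pairing permutes the
distinguished subgroups. If there is only one, it is Lagrangian. Otherwise
their intersection is $G_-$ and their sum is $G_+$, so $G_+$ is the orthogonal
of $G_-$. Hence $[H:G_-]=[G_+:H]$, and this index is $p$ by Theorem
\ref{count}. The distinguished subgroups then correspond to the $p+1$ lines of
the symplectic plane $G_+/G_-$, and are Lagrangian. In particular $r\leq2$. So
$r=1$ if and only if $\frac{1-v(a_2)}{p^2-1}<\frac{1-w}{p-1}$.
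\end{proof}

\section{The lifting property and its optimality}

The next lemma is essentially due to Fargues \cite{Fa2}; see also \cite{Bi}.

\begin{lemma}\label{lift}
If $H$ has rank $p^d$ and $\eps=\deg(G/H)<1$, then $H$ coincides with the
Frobenius kernel modulo $p^{1-\eps}$.
\end{lemma}

\begin{proof}
Put $A=\OK/p^{1-\eps}$. The module $\omega_{G/H}$ is killed by $p^\eps$, so it
lies in $p^{1-\eps}\omega_G$. Hence $\omega_G\otimes A=\omega_H\otimes A$. The
Frobenius kernel of $G_A$ has the form
$N=\Spec\bigl(A[X_1,\dots,X_d]/(X_1^p,\dots,X_d^p)\bigr)$ (\cite{Me} II.2.1).
The Frobenius kernel of $H_A$ is $N'=N\cap H_A$, and
$\omega_N=\omega_{N'}$.

By translation, $\Omega^1_N|_{N'}\to\Omega^1_{N'}$ is an isomorphism. So the
ideal of $N'$ in $N$ is stable under all $\partial/\partial X_i$. Its elements
have no constant term, and each of their coefficients is, up to a unit, the
constant term of an iterated derivative. The ideal is therefore zero. Thus
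$N\subset H_A$, and both have rank $p^d$.
\end{proof}

\subsection{\textit{Proof of Theorem \ref{main}(ii)}}
The congruence is \ref{lift}. An element $\iota$ of the wild inertia group
satisfies $v(\iota\alpha-\alpha)>v(\alpha)$ for all $\alpha\in\Kb^\times$.
Hence $v(\iota z-z)>v(z)$ for every non-zero point $z$ of $G$. If $z\in H$,
condition (b) gives $\iota z-z\in H$. So $H$ is stable under wild inertia.
\qed

\subsection{}
Let $\mathbb D$ be the contravariant Dieudonn\'e module of $G_s$. The
\emph{$a$-number} of $G_s$ is $\dim F\mathbb D/F^2\mathbb D$. It is both the
corank of Frobenius on $\Lie(G_s^\vee)$ and the dimension of
$\Lie(G_s/\Ker F)$. When it equals $1$, the lifting problem has a complete
answer.

\begin{prop}\label{aone}
Suppose that $G_s$ has $a$-number $1$. A subgroup $H$ of rank $p^d$
specializes to the Frobenius kernel if and only if $\deg(G/H)<1$. Hence a lift
exists if and only if $v(a_m)<1$ for some $m$.
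\end{prop}

\begin{proof}
One direction is \ref{lift}. Suppose $H_s=\Ker F$. Then $\omega_{G/H}$ is
cyclic, by the hypothesis on the $a$-number. Since $\omega_{H_s}=\omega_{G_s}$,
it is generated by an element of $\omega_G\simeq(\OK/p)^d$ with no unit
coordinate. So $\deg(G/H)<1$. The last assertion follows from Theorem
\ref{count}.
\end{proof}

\begin{prop}\label{counter}
Let $\OK=W(k)$. Suppose that $G_s$ has $a$-number $1$, multiplicative part of
rank $\leq p^{d-2}$, and \'etale part of rank $\leq p^{d^*-2}$. Then $w=1$,
and no subgroup of $G$, over any finite extension of $K$, specializes to the
Frobenius kernel.
\end{prop}

\begin{proof}
Here $\OK/p=k$, and Frobenius on $\Lie(G_s^\vee)$ has corank $1$. So $w=1$,
also if one defines $w$ as the sum of the truncated elementary divisors
(\cite{Ti} 3.11).

If a lift exists, then $\delta(G)<1$ by \ref{aone}. Let $H$ be distinguished.
We have $\deg G_-^\vee\leq\deg H^\vee<1$ and $\deg(G/G_+)\leq\deg(G/H)<1$. As
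$G_\pm$ are defined over $W(k)$, the degrees of $G_-^\vee$ and $G/G_+$ are
integers, hence zero. So $G_-$ is multiplicative and $G/G_+$ is \'etale. By
Theorem \ref{count}, the first has rank $\geq p^{d-1}$ or the second has rank
$\geq p^{d^*-1}$. This contradicts the hypothesis.
\end{proof}

\subsection{}
For $d,d^*\geq2$, the Dieudonn\'e module with one generator and the relation
$F^{d^*}=V^d$ defines a local-local Barsotti-Tate group of dimension $d$,
height $h$ and $a$-number $1$. Its $p$-torsion lifts to $W(k)$ (\cite{Il}
Th\'eor\`eme 4.4), and \ref{counter} applies to every lift. This completes the
proof of Theorem \ref{main}.

The proposition also applies to every abelian scheme over $W(k)$ of dimension
$g$ whose special fibre has $a$-number $1$ and $p$-rank $\leq g-2$. So the
bound is optimal for abelian schemes too. Subgroups that lift over no extension
of the base were studied before by Jing \cite{Ji}, who lists the liftable
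subgroups for a CM group of height $4$ and dimension $2$.

\section{Higher level}

As in \cite{Fa2,Ha1}, we divide repeatedly by subgroups of level $1$. We
control the quotients through $\delta$ rather than through their Hodge height.

\begin{lemma}\label{anti}
Let $G$ be of level $1$, and let $A\subset G$ have rank $p^{d^*}$ and degree
$<1$.

\emph{(i)} If $\deg A<1/p$, then $\delta(G)\leq p\deg A$.

\emph{(ii)} If $\delta(G)<1$ and $H(\Kb)\cap A(\Kb)=0$ for some distinguished
$H$, then $\delta(G)=p\deg A$.
\end{lemma}

\begin{proof}
We use the notation of \ref{wedge}. Let $\theta\in\Lambda^*$ generate
$\bigwedge^{d^*}A(\Kb)$. It factors through the rank one quotient
$\det(\fM(A)\otimes R)$ of $D$, so $\nu(\theta)=\deg A$ by \ref{BK}(1). By
\ref{lubin}(iv), $\lambda(\theta)=p\deg A$. Moreover
$\theta(\xi_{H^\perp})\neq0$ if and only if $H(\Kb)\cap A(\Kb)=0$. Now apply
\ref{lubin}(ii), \ref{lubin}(iii) and \ref{delta}.
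\end{proof}

\subsection{}\label{tower}
For a torsion point $z$ of a Barsotti-Tate group, $v(z)$ is the least
valuation of its coordinates in the formal group, or $0$ if $z$ is outside the
connected part. Homomorphisms do not decrease $v$. Modulo $p$, multiplication
by $p$ factors through Frobenius, so
\begin{equation}\label{mult}
v(pz)\geq\min\bigl(pv(z),1+v(z)\bigr).
\end{equation}

Let $n\geq2$, let $\cG_0$ be a Barsotti-Tate group of dimension $d$, and put
$G=\cG_0[p^n]$. Suppose given isogenies $\pi_i:\cG_i\to\cG_{i+1}$ for
$0\leq i\leq n-2$, where $\delta_i:=\delta(\cG_i[p])\leq1/p$ and the kernel
$K_i$ of $\pi_i$ is the distinguished subgroup of $\cG_i[p]$. It is unique by
\eqref{sandwich}. The subgroup $A_{i+1}=\cG_i[p]/K_i$ of $\cG_{i+1}[p]$ has
rank $p^{d^*}$ and degree $\delta_i$. Let $\pi:\cG_0\to\cG_{n-1}$ be the
composite and $C$ its kernel. Then $C\subset\cG_0[p^{n-1}]$, so
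$\cG_{n-1}[p]\subset G/C$. We also put $\delta_{n-1}=\delta(\cG_{n-1}[p])$.

\begin{lemma}\label{descend}
In the situation of \ref{tower}, let $H\subset G$ have rank $p^{nd}$ and be
adapted to the lower filtration. Then $C\subset H$, and $H/C$ is adapted to
the lower filtration of $G/C$.
\end{lemma}

\begin{proof}
By \ref{lift}, $\pi_i$ is Frobenius followed by an isomorphism modulo
$p^{1-1/p}$. In suitable formal coordinates,
$\pi_i(X)=X^{(p)}+p^{1-1/p}\Phi(X)$ with $\Phi$ integral and $\Phi(0)=0$.
Hence $\min(1,v(\pi_iz))=\min(1,pv(z))$. This also holds if $v(z)=0$, since
$K_i$ is connected. By composition,
\begin{equation}\label{scale}
\min(1,v(\pi z))=\min(1,p^{n-1}v(z)).
\end{equation}
So the step $G'=\{z\in G;\ v(z)\geq p^{1-n}\}$ contains $C$, and the points
$y$ of $G'/C$ satisfy $v(y)\geq1$.

A point of order $p$ has valuation $\leq1/(p-1)$, with equality only if it
generates a multiplicative group. Together with \eqref{mult}, this shows that
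$G'/C$ lies in the multiplicative part of $\cG_{n-1}[p]$, which has rank
$\leq p^d$. Thus $G'$ has rank $\leq p^{nd}$, and $C\subset G'\subset H$. The
second assertion now follows from \eqref{scale}.
\end{proof}

\subsection{\textit{Proof of Theorem \ref{higher}: the congruence}}
We may assume $0<d<h$, the other cases being trivial. By \cite{Il}
Th\'eor\`eme 4.4(e), $G=\cG_0[p^n]$ for a Barsotti-Tate group $\cG_0$. By
Theorem \ref{main}, and \ref{anti}(i) applied to the $A_i$, we construct
inductively a tower as in \ref{tower} with $\delta_i\leq p^iw$ for
$i\leq n-1$. In particular $\delta_i<1/p$ for $i\leq n-2$, and
$\delta_{n-1}<1$.

Let $H$ be as in the theorem, and put $\overline H=H/C$ \eqref{descend}. It
suffices to show that $\overline H$ is killed by $p$. Indeed, it is then a
distinguished subgroup of $\cG_{n-1}[p]$, by condition (b). So $\overline H$
and all the $K_i$ are Frobenius kernels modulo $p^{1-p^{n-1}w}$, and $H$ is
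the kernel of $F^n$ there.

Suppose that $y\in\overline H$ and $py\neq0$. Let $H'$ be a distinguished
subgroup of $\cG_{n-1}[p]$. It has the same rank as $\overline H$ and differs
from it, so there is $x\in H'\setminus\overline H$. We have $v(x)\leq v(y)$
since $\overline H$ is adapted, and $v(x)>0$ since $H'$ is connected. Let
$z=p^my$, $m\geq1$, be of order $p$. Then $v(y)\leq v(z)\leq1/(p-1)$, so
\eqref{mult} gives
\[
v(z)\geq pv(y)\geq pv(x)>v(x).
\]
As $H'$ is adapted in $\cG_{n-1}[p]$, we get $z\in H'$.

Next, $z$ lies in $\cG_0[p^{n-1}]/C$. This is the kernel of the composite
$\cG_{n-1}\to\dots\to\cG_0$ of the isogenies with kernels $A_{n-1},\dots,A_1$.
So $z$ maps to a non-zero point of some $A_i$, and
$(p-1)v(z)\leq\deg A_i<1/p$.

Let $J=\langle x,z\rangle\subset H'$, of rank $p^2$, and let $\bar x$ be the
image of $x$ in $J/\langle z\rangle$. Choose $\phi$ in the augmentation ideal
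of $J$ with $v(\phi(x))=v(x)$. Its norm to $J/\langle z\rangle$ vanishes at
the origin. At $\bar x$ it takes the value $\prod_{i\in\F_p}\phi(x+iz)$, which
has valuation $pv(x)$ because $v(z)>v(x)$. Hence
$v(\bar x)\leq pv(x)\leq v(z)$, and
\[
\deg J=(p-1)\bigl(v(z)+v(\bar x)\bigr)<2/p\leq1.
\]
But $\deg J^\vee\leq\deg H'^\vee=\delta_{n-1}<1$. This contradicts
$\deg J+\deg J^\vee=2$. \qed

\subsection{\textit{Proof of Theorem \ref{higher}: optimality}}
The example is modelled on Hilbert modular surfaces, cf. \cite{GK}. Take
$k=\overline\F_p$ and $E(u)=u^e-p$ with $e=p^{n-1}$. Let $\cG_0$ correspond to
the module with basis $e_1,\dots,e_4$ and
\[
\varphi e_1=e_2,\qquad \varphi e_2=ue_1+E(u)e_3,\qquad
\varphi e_3=E(u)e_4,\qquad \varphi e_4=e_1.
\]
Here $d=d^*=2$ and $P_1=\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)$.
So the $a$-number is $1$ and $w=p^{1-n}$, and $\delta_0=w$ by Theorem
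\ref{count}. The ring $\Z_{p^2}=W(\F_{p^2})$ acts on $\cG_0$: an element
$\alpha$ multiplies $e_1,e_3$ by $\alpha$, and $e_2,e_4$ by its conjugate.

Suppose that $\cG_i$ has been constructed, with an action of $\Z_{p^2}$ and
with $\delta_i=p^{i+1-n}\leq1/p$. The group $K_i$ is a step of the upper
filtration, so it is stable. Hence $\Z_{p^2}$ acts on $\cG_{i+1}$, and
$A_{i+1}$ is an $\F_{p^2}$-line.

We claim that $\delta_{i+1}<1$ implies $\delta_{i+1}=p\delta_i$. Let $H'$ be
distinguished in $\cG_{i+1}[p]$. The steps $\cG_{i+1}[p]_\pm$ are
$\F_{p^2}$-spaces, so by Theorem \ref{count} one of them equals $H'$. Thus
$H'$ is an $\F_{p^2}$-line. It has degree $>1$, so it differs from $A_{i+1}$.
The claim follows from \ref{anti}(ii).

The claim and \ref{anti}(i) give $\delta_i=p^{i+1-n}$ for $i\leq n-2$. The
claim then excludes $\delta_{n-1}<1$. The special fibre of $\cG_{n-1}$ is a
Frobenius twist of that of $\cG_0$, so it has $a$-number $1$. By \ref{aone},
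no subgroup of $\cG_{n-1}[p]$ specializes to the Frobenius kernel.

Now let $H\subset G=\cG_0[p^n]$ have rank $p^{2n}$ and be adapted to the lower
filtration. By \ref{descend}, $H/C$ is adapted in $G/C$ and has rank $p^2$.
The smallest non-zero step of the lower filtration of $G/C$ is killed by $p$,
by \eqref{mult}. It is stable under $\Z_{p^2}$, so it has rank $\geq p^2$ and
contains $H/C$. Hence $H/C\subset\cG_{n-1}[p]$. Since $C_s=\Ker(F^{n-1})$, the
equality $H_s=\Ker(F^n)$ would give $(H/C)_s=\Ker F$, which we have excluded.
\qed

\begin{thebibliography}{99}

\bibitem{AM} \textsc{A. Abbes} and \textsc{A. Mokrane}, Sous-groupes
canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es
ab\'eliennes, \emph{Publ. Math. IH\'ES} \textbf{99} (2004).

\bibitem{AS} \textsc{A. Abbes} and \textsc{T. Saito}, Ramification of local
fields with imperfect residue fields, \emph{Amer. J. Math.} \textbf{124}
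(2002).

\bibitem{AG} \textsc{F. Andreatta} and \textsc{C. Gasbarri}, The canonical
subgroup for families of abelian varieties, \emph{Compos. Math.} \textbf{143}
(2007).

\bibitem{Bi} \textsc{S. Bijakowski}, Partial Hasse invariants, partial degrees
and the canonical subgroup, arXiv:1508.07604.

\bibitem{Fa1} \textsc{L. Fargues}, La filtration de Harder-Narasimhan des
sch\'emas en groupes finis et plats, \emph{J. reine angew. Math.} \textbf{645}
(2010).

\bibitem{Fa2} \textsc{L. Fargues}, La filtration canonique des points de
torsion des groupes $p$-divisibles, \emph{Ann. Sci. \'ENS} \textbf{44} (2011).

\bibitem{GK} \textsc{E. Goren} and \textsc{P. Kassaei}, Canonical subgroups
over Hilbert modular varieties, arXiv:0905.2383.

\bibitem{Ha1} \textsc{S. Hattori}, Canonical subgroups via Breuil-Kisin
modules, \emph{Math. Z.} \textbf{274} (2013); arXiv:1012.1110.

\bibitem{Ha2} \textsc{S. Hattori}, Canonical subgroups via Breuil-Kisin
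modules for $p=2$, \emph{J. Number Theory} \textbf{137} (2014);
arXiv:1109.4212.

\bibitem{Ha3} \textsc{S. Hattori}, On lower ramification subgroups and
canonical subgroups, \emph{Algebra Number Theory} \textbf{8} (2014).

\bibitem{Il} \textsc{L. Illusie}, D\'eformations de groupes de Barsotti-Tate,
\emph{Ast\'erisque} \textbf{127} (1985).

\bibitem{Ji} \textsc{T. Jing}, Strong CM lifting problem II, preprint (2014).

\bibitem{Kz} \textsc{N. Katz}, $p$-adic properties of modular schemes and
modular forms, in LNM \textbf{350}, Springer (1973).

\bibitem{Kim} \textsc{W. Kim}, The classification of $p$-divisible groups over
$2$-adic discrete valuation rings, \emph{Math. Res. Lett.} \textbf{19} (2012).

\bibitem{Kis} \textsc{M. Kisin}, Crystalline representations and $F$-crystals,
in \emph{Algebraic geometry and number theory}, Progr. Math. \textbf{253}
(2006).

\bibitem{Lu} \textsc{J. Lubin}, Finite subgroups and isogenies of
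one-parameter formal Lie groups, \emph{Ann. of Math.} \textbf{85} (1967).

\bibitem{Me} \textsc{W. Messing}, \emph{The crystals associated to
Barsotti-Tate groups}, LNM \textbf{264}, Springer (1972).

\bibitem{Ra} \textsc{J. Rabinoff}, Higher-level canonical subgroups for
$p$-divisible groups, \emph{J. Inst. Math. Jussieu} \textbf{11} (2012).

\bibitem{TO} \textsc{J. Tate} and \textsc{F. Oort}, Group schemes of prime
order, \emph{Ann. Sci. \'ENS} \textbf{3} (1970).

\bibitem{Ti} \textsc{Y. Tian}, Canonical subgroups of Barsotti-Tate groups,
\emph{Ann. of Math.} \textbf{172} (2010); arXiv:math/0606059.

\end{thebibliography}
\end{document}
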